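\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A Short Proof of the Formula for Capacity per Unit Energy
of Peak-Limited Fading Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Sethuraman--Hajek formula for the capacity per unit energy of a peak-limited, noncoherent Rayleigh fading channel is proved directly from the operational definition. The fading may be any stationary ergodic proper Gaussian process, and its spectrum may have a singular part. One determinant inequality, an instance of Jensen's inequality, gives both halves of the result. Applied to the received covariance, it gives the converse. Applied to the matrix of a quadratic detector, it shows that pulse position modulation meets the converse. No coding theorem, optimization over input signals, prediction theory, or Szeg\H{o} limit theorem is used.

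The formulas for receiver side information and for continuous time are recovered as well.
\end{abstract}
\begin{center} \small\bfseries Index Terms \end{center}
Capacity per unit cost, correlated fading, peak constraint, pulse position modulation, Berezin inequality

\section{INTRODUCTION}
Suppose a message is to be sent over a Rayleigh flat fading channel, using symbols of energy at most $P$, and neither end knows the fading realization. Sethuraman and Hajek \cite{SH05} showed that the largest number of nats that can be sent reliably per unit of energy is $1-I(P)/P$, where $I(P)$ is the average over frequency of $\log(1+PS)$ and $S$ is the spectral density of the fading. The goal here is a short, self-contained proof of this result.

The proof in \cite{SH05} has four stages. A coding theorem is established for weakly mixing channels, and is used to extend Verd\'u's divergence formula \cite{Verdu90}. The divergence is then maximized over inputs, first by reducing to ON-OFF signals and next, through submodularity, to one long burst. Finally, the limit is identified by the Szeg\H{o}--Kolmogorov formula for the prediction error.

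Later papers shorten the maximization. For fading with a spectral density, Sethuraman, Wang, Hajek, and Lapidoth \cite{SWHL09} (see also \cite{SH06}) bound the capacity per unit time by way of noisy prediction, and observe that this gives another converse. That route still needs the prediction formula, and it relies on \cite{SH05} for the coding theorem and for achievability. Durisi {\em et al.} \cite{DBS07,DSBS10} replace prediction by the relation between mutual information and estimation error, and use Szeg\H{o}-type theorems for their lower bounds. The continuous-time expression appeared much earlier, in work of Viterbi \cite{Viterbi67}, as the rate of orthogonal signaling.

The present proof is similar to these in comparing each codeword with pure noise. The main difference is that the direct part does not use the true likelihood ratio, so no limit of determinants has to be evaluated. The receiver uses a fixed quadratic test instead. Its probability of a miss is handled by the ergodic theorem, and its probability of a false alarm by a {\em lower} bound on a determinant. The converse calls for the same lower bound, whose proof takes a few lines.

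The individual tools are not new. The determinant bound is a case of an inequality of Berezin \cite{Berezin72} and Lieb \cite{Lieb73}, in the form for contractions found in \cite{Petz87}; for Toeplitz matrices it is the easy half of Szeg\H{o}'s theorem. Pulse position modulation with a binary test in each slot is Verd\'u's scheme for memoryless channels \cite{Verdu90}. The test statistic has the form of Whittle's approximate likelihood \cite{Whittle53}, and its optimization is a version of the variational principle for the Szeg\H{o} integral \cite[Sec.~2.3]{Simon05}. The contribution is the way these tools are combined to bypass all four stages above.

Section \ref{sec.prelim} gives the model and two lemmas. The results are stated in Section \ref{sec.results} and illustrated in Section \ref{sec.examples}. Sections \ref{sec.lemmas} and \ref{sec.proof} contain the whole proof of the main result. Sections \ref{sec.csi} and \ref{sec.cts} treat the extensions, and Section \ref{sec.conclusion} concludes. Logarithms are natural.

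\section{PRELIMINARIES} \label{sec.prelim}
An input sequence $x$ produces the output
\begin{equation} \label{eq.model}
Y_k=H_kx_k+W_k .
\end{equation}
The noise variables $W_k$ are independent ${\cal CN}(0,1)$. The fading $H$ is a stationary, ergodic, zero mean, unit variance, proper complex Gaussian process. The message, $H$, and $W$ are independent.

Write $d\mu=d\omega/2\pi$, and regard $[-\pi,\pi)$ as a circle. The spectral measure of $H$ is the probability measure $F$ on the circle such that
\[
E[H_k\overline{H_l}]=\int e^{i(k-l)\omega}\,dF .
\]
Its Lebesgue decomposition is written $dF=S\,d\mu+dF_s$, with $F_s$ singular. For Hermitian matrices, $A\preceq B$ means that $B-A$ is positive semidefinite.

An $(N,M,\nu,P,\epsilon)$ code has $M$ codewords $x\in\IC^N$, each with $\|x\|^2\le\nu$ and $\max_k|x_k|^2\le P$, and a decoder whose average error probability is at most $\epsilon$. The following definition is that of \cite{SH05,Verdu90}.

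\begin{defn}
A rate $R\ge0$ is achievable per unit energy if, for each $\epsilon\in(0,1)$ and $\gamma>0$, and all sufficiently large $\nu$, some $(N,M,\nu,P,\epsilon)$ code has $\log M>\nu(R-\gamma)$. The capacity per unit energy $C_p(P)$ is the largest such rate.
\end{defn}

The first lemma is the determinant inequality. In it, $\mu$ may be any measure.

\begin{lemma} \label{lem.det}
Let $v$ be a measurable $\IC^n$-valued function with $\int vv^\dagger d\mu\preceq I_n$. Let $f$ be a measurable real function with $\inf f>-1$ and $\int|f|\,\|v\|^2d\mu<\infty$. If $K\succeq\int f\,vv^\dagger d\mu$, then $I_n+K$ is positive definite and
\[
\log\det(I_n+K)\ \ge\ \int\|v\|^2\log(1+f)\,d\mu .
\]
\end{lemma}

The second lemma turns a test for the presence of a burst into a code. Let
\[
Z_k=\sqrt P\,H_k+W_k
\]
be the output when the input is constantly $\sqrt P$.

\begin{lemma} \label{lem.ppm}
Suppose measurable functions $L_n:\IC^n\to\IR$ and a constant $r$ satisfy
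\begin{enumerate}
\item[(a)] $E[\exp L_n(W_1^n)]\le1$ for each $n$;
\item[(b)] $L_n(Z_1^n)/n\to r$ in probability.
\end{enumerate}
Then $C_p(P)\ge r/P$. If the receiver knows the fading, the conclusion holds with $L_n$ allowed to depend also on $H_1^n$.
\end{lemma}

Both lemmas are proved in Section \ref{sec.lemmas}.

\section{MAIN RESULTS} \label{sec.results}
\subsection{Discrete-time channels}
The following is the main result of \cite{SH05}.

\begin{prop} \label{prop.main}
For $0<P<\infty$,
\begin{equation} \label{eq.main}
C_p(P)=1-\frac{I(P)}{P},\qquad\mbox{where}\quad I(P)=\int\log(1+PS)\,d\mu .
\end{equation}
This rate is approached by codes in which each codeword equals $\sqrt P$ during one long burst, occupying a vanishing fraction of the block, and equals zero elsewhere.
\end{prop}

The direct part of the proof does not use the assumption that $H$ is Gaussian, so it also yields the following corollary. Koch and Lapidoth \cite{KL10} have a statement of this kind for the pre-log at high SNR.

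\begin{cor} \label{cor.worst}
Among stationary ergodic, zero mean, unit variance fading processes with a given spectral measure having no atoms, the proper Gaussian process has the smallest capacity per unit energy.
\end{cor}

Let $C_p^{coh}(P)$ be the capacity per unit energy when the receiver learns $H$ causally. The next two propositions are also due to \cite{SH05}.

\begin{prop} \label{prop.csi}
For $0<P<\infty$, $C_p^{coh}(P)=1$.
\end{prop}

\subsection{Extension to continuous-time channels}
Now let $(H(t):t\in\IR)$ be a mean square continuous process, otherwise as above, with spectral measure $dF=S\,d\mu+dF_s$ on $\IR$. A codeword is a Borel function $x$ on $[0,T]$ with $\|x\|^2=\int_0^T|x|^2dt\le\nu$ and $|x(t)|^2\le P$. The receiver observes
\[
V(t)=\int_0^tH(s)x(s)\,ds+\eta(t),\qquad 0\le t\le T,
\]
where $\eta$ is an independent standard proper complex Wiener process. The definition of $C_p(P)$ is unchanged, with $T$ in place of $N$.

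\begin{prop} \label{prop.cts}
Formula (\ref{eq.main}) holds in continuous time, with the integral taken over $\IR$.
\end{prop}

\section{ILLUSTRATIVE EXAMPLES} \label{sec.examples}
The detector used below weights the received energy at frequency $\omega$ by $1-q(\omega)$, where $q$ is a positive trigonometric polynomial. Two extreme cases show how $q$ is chosen.

\subsection{Independent fading}
If $S\equiv1$, the best choice is $q\equiv1/(1+P)$. The test is an energy detector, and the rate is $1-\log(1+P)/P$.

\subsection{Singular fading}
If $F$ is singular and has no atoms, then $S=0$ and $C_p(P)=1$. A good $q$ is near zero on a set of small length that carries most of $F$, and near one on most of the circle. The detector then collects almost all of the signal energy and almost none of the noise.

\section{PROOFS OF LEMMAS IN SECTION \ref{sec.prelim}} \label{sec.lemmas}
\subsection{Proof of Lemma \ref{lem.det}}
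Let $u_1,\ldots,u_n$ be orthonormal eigenvectors of $K$, with eigenvalues $\lambda_j$, and put $w_j=|u_j^\dagger v|^2$. Then
\[
\int w_j\,d\mu\le1,\qquad
\lambda_j\ge\int f\,w_j\,d\mu>-1,\qquad
\sum_jw_j=\|v\|^2 .
\]
Make $w_j\,d\mu$ a probability measure by placing the missing mass at an extra point where $f=0$. Jensen's inequality gives
\[
\log(1+\lambda_j)\ \ge\ \log\Big(1+\int f\,w_j\,d\mu\Big)\ \ge\ \int w_j\log(1+f)\,d\mu .
\]
Summing over $j$ proves the lemma.

\subsection{Proof of Lemma \ref{lem.ppm}}
It may be assumed that $r>0$. Fix $0<a<b<r$. Given $\nu$, let $n=\lfloor\nu/P\rfloor$ and $M=\lceil e^{na}\rceil$, and divide time into $M$ slots of length $n$. Codeword $m$ equals $\sqrt P$ in slot $m$ and zero elsewhere, so both constraints hold. The decoder evaluates $L_n$ on each slot. It outputs $m$ if slot $m$ is the only one in which $L_n>nb$.

By stationarity, the output is distributed as $Z_1^n$ in the slot that was used, and as $W_1^n$ in each other slot. By (a) and Markov's inequality, the error probability is at most
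\[
\Pr[L_n(Z_1^n)\le nb]+(M-1)e^{-nb}.
\]
As $\nu\to\infty$, the first term vanishes by (b), and the second because $M-1\le e^{na}$. Since $\log M\ge na$ and $n/\nu\to1/P$, the rate $a/P$ is achievable. Now let $a\uparrow r$. With side information, the fading values in a slot are simply counted as part of its output.

\section{PROOF OF PROPOSITION \ref{prop.main}} \label{sec.proof}
Let $c=1-I(P)/P$. Note that $c\ge0$, because $I(P)\le P\int S\,d\mu\le P$. Section \ref{sub.converse} shows that $C_p(P)\le c$. Section \ref{sub.test} finds the rate attained by a quadratic test, and Section \ref{sub.choice} brings that rate arbitrarily close to $c$.

\subsection{The converse} \label{sub.converse}
Let $x\in\IC^N$ satisfy the peak constraint, and define $v_k(\omega)=x_ke^{ik\omega}/\sqrt P$. Then
\[
\int vv^\dagger d\mu=\operatorname{diag}(|x_k|^2/P)\preceq I_N,\qquad \|v(\omega)\|^2=\|x\|^2/P .
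\]
Given $x$, the output is ${\cal CN}(0,I_N+K)$, where
\[
K=P\int vv^\dagger dF\ \succeq\ \int PS\,vv^\dagger d\mu,\qquad \tr K=\|x\|^2 .
\]
The formula for the divergence between Gaussian laws, and Lemma \ref{lem.det} with $f=PS$, yield
\begin{equation} \label{eq.div}
D(p_{Y|x}\|p_{Y|0})=\tr K-\log\det(I_N+K)\ \le\ \|x\|^2-\frac{\|x\|^2}{P}I(P)=c\|x\|^2 .
\end{equation}
Consider an $(N,M,\nu,P,\epsilon)$ code with codewords $x^{(1)},\ldots,x^{(M)}$, and let $U$ be the uniformly distributed message. Then
\begin{equation} \label{eq.fano}
(1-\epsilon)\log M-\log2\ \le\ I(U;Y)\ \le\ \frac1M\sum_{m=1}^MD(p_{Y|x^{(m)}}\|p_{Y|0})\ \le\ c\nu .
\end{equation}
The first step is Fano's inequality, and the two sides of the second differ by $D(p_Y\|p_{Y|0})\ge0$. Dividing by $\nu$, and letting $\nu\to\infty$ and then $\epsilon\to0$, shows that $C_p(P)\le c$.

\subsection{A quadratic test} \label{sub.test}
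Fix a strictly positive trigonometric polynomial $q(\omega)=\sum_dq_de^{id\omega}$. Put $\phi(\omega)=(e^{i\omega},\ldots,e^{in\omega})^T$ and
\[
Q_n=\int q\,\phi\phi^\dagger d\mu,\qquad
L_n(y)=\|y\|^2-y^\dagger Q_ny+n\int\log q\,d\mu .
\]
The two conditions of Lemma \ref{lem.ppm} are now checked.

{\em Condition (a).} Since $\int\phi\phi^\dagger d\mu=I_n$ and $\|\phi\|^2=n$, Lemma \ref{lem.det} applies with $v=\phi$, $f=q-1$, and $K=Q_n-I_n$. It gives $\log\det Q_n\ge n\int\log q\,d\mu$. The density of $W_1^n$ is $\pi^{-n}e^{-\|y\|^2}$, so
\[
E[\exp L_n(W_1^n)]
=e^{n\int\log q\,d\mu}\int_{\IC^n}\frac{e^{-y^\dagger Q_ny}}{\pi^n}\,dy
=\frac{e^{n\int\log q\,d\mu}}{\det Q_n}\ \le\ 1 .
\]

{\em Condition (b).} The spectral measure of $Z$ is $G=PF+\mu$, which has total mass $1+P$. For each fixed $d$,
\begin{equation} \label{eq.erg}
\frac1n\sum_{k=1}^nZ_{k+d}\overline{Z_k}\ \to\ \int e^{id\omega}\,dG\qquad\mbox{in probability.}
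\end{equation}
To see this, expand the product. The ergodic theorem applies to $H_{k+d}\overline{H_k}$ and to $W_{k+d}\overline{W_k}$. Each of the cross sequences $H_{k+d}\overline{W_k}$ and $W_{k+d}\overline{H_k}$ has uncorrelated terms of mean zero and variance one, so its average tends to zero in mean square.

Now $y^\dagger Q_ny=\sum_dq_d\sum_ky_{k+d}\overline{y_k}$, where the outer sum is finite and the inner sum is over $1\le k,k+d\le n$. Omitting $|d|$ terms does not affect (\ref{eq.erg}). Hence $L_n(Z_1^n)/n$ converges in probability to
\begin{equation} \label{eq.r}
r(q)=1+P-\int q\,dG+\int\log q\,d\mu .
\end{equation}
By Lemma \ref{lem.ppm}, $C_p(P)\ge r(q)/P$.

\subsection{Choosing the test} \label{sub.choice}
Formula (\ref{eq.r}) defines $r(q)$ for every bounded Borel function $q$ with $\inf q>0$. Choose a Borel set $A$ with $\mu(A)=1$ and $F_s(A)=0$, so that $dG=(1+PS)\,d\mu$ on $A$. For $\delta>0$ let
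\[
q^*=\delta+\frac{\mathbf 1_A}{1+PS}.
\]
Then $\int q^*dG=\delta(1+P)+1$ and $\int\log q^*d\mu\ge-I(P)$. Therefore
\[
r(q^*)\ \ge\ P-I(P)-\delta(1+P).
\]
It remains to replace $q^*$ by a polynomial. Continuous functions are dense in $L^1(G)$, and taking the maximum with $\delta$ can only move a real function closer to $q^*$. So, by the Weierstrass theorem, $q^*$ is an $L^1(G)$ limit of trigonometric polynomials $q\ge\delta/2$. For these, because $\mu\le G$,
\[
|r(q)-r(q^*)|\ \le\ \Big(1+\frac2\delta\Big)\int|q-q^*|\,dG\ \to\ 0 .
\]
Thus $C_p(P)\ge r(q^*)/P$, and letting $\delta\to0$ gives $C_p(P)\ge c$. The codes from Lemma \ref{lem.ppm} have the stated form, so Proposition \ref{prop.main} is proved.

Lemma \ref{lem.ppm} and Sections \ref{sub.test} and \ref{sub.choice} use only the stationarity, ergodicity, and second moments of $H$. Corollary \ref{cor.worst} follows, since the Gaussian process with the given spectrum is ergodic by the criterion quoted in Section \ref{sec.cts}.

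\section{EXTENSION TO CHANNELS WITH SIDE INFORMATION: Proof of Proposition \ref{prop.csi}} \label{sec.csi}
For the converse, reveal all of $H$ to the receiver. Given $H$, the divergence in (\ref{eq.div}) becomes $\sum_k|H_kx_k|^2$, which has mean $\|x\|^2$. So (\ref{eq.fano}) holds with $I(U;Y|H)$ in place of $I(U;Y)$ and $1$ in place of $c$.

For the direct part, take $L_n(y)=\|y\|^2-\|y-\sqrt P\,H_1^n\|^2$. Given $H$, the function $e^{L_n}$ is a likelihood ratio with respect to noise, so (a) holds with equality. Also,
\[
L_n(Z_1^n)/n=(\|Z_1^n\|^2-\|W_1^n\|^2)/n\to P
\]
in probability, by (\ref{eq.erg}). Lemma \ref{lem.ppm} gives $C_p^{coh}(P)\ge1$.

\section{EXTENSION TO CONTINUOUS TIME: Proof of Proposition \ref{prop.cts}} \label{sec.cts}
The converse repeats Section \ref{sub.converse}. The direct part samples the channel, as is done in \cite{SH05}, but needs only a one-sided estimate. Again let $c=1-I(P)/P\ge0$.

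\subsection{The converse}
Let $\psi_1,\psi_2,\ldots$ be the real Haar basis of $L^2[0,T]$, and let $Y_k=\int\psi_k\,dV$. These variables determine $V$ at the dyadic points of $[0,T]$, and hence everywhere. Therefore $I(U;V)=\lim_nI(U;Y_1^n)$.

Given a codeword $x$, the vector $Y_1^n$ is ${\cal CN}(0,I_n+K)$, where $K=P\int vv^\dagger dF$ and
\[
v_k(\omega)=\frac1{\sqrt P}\int_0^T\psi_k(t)x(t)e^{i\omega t}\,dt,\qquad 1\le k\le n .
\]
For $a\in\IC^n$, Plancherel's theorem and the peak constraint give
\[
\int|a^\dagger v|^2d\mu=\frac1P\int_0^T\Big|\sum_k\overline{a_k}\psi_k\Big|^2|x|^2\,dt\le\|a\|^2 ,
\]
so $\int vv^\dagger d\mu\preceq I_n$. By Parseval's identity, $\|v(\omega)\|^2$ increases to $\|x\|^2/P$ as $n\to\infty$, for every $\omega$. In particular, $\tr K\le\|x\|^2$. Lemma \ref{lem.det} and monotone convergence now yield
\[
D(p_{Y_1^n|x}\|p_{Y_1^n|0})\ \le\ \|x\|^2-\int\|v\|^2\log(1+PS)\,d\mu\ \to\ c\|x\|^2 .
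\]
Averaging over the codewords gives $I(U;V)\le c\nu$, and Fano's inequality gives $C_p(P)\le c$.

\subsection{The direct part}
The following classical criterion is used \cite{Maruyama49}: a stationary zero mean proper Gaussian process, in discrete time or mean square continuous, is ergodic if and only if its spectral measure has no atoms.

Fix $\tau>0$. Transmit the constant $x_k/\sqrt\tau$ during $((k-1)\tau,k\tau]$, and retain only the increment of $V/\sqrt\tau$ over each such interval. The result is the channel (\ref{eq.model}), with the same energy, with peak constraint $P\tau$, and with fading
\[
H_k^\tau=\frac1\tau\int_{(k-1)\tau}^{k\tau}H(t)\,dt .
\]
Let $s(\theta)=\sin^2(\theta/2)/(\theta/2)^2\le1$, with $s(0)=1$. The spectral measure of $H^\tau$ is the image of $s(\tau\omega)\,dF$ under $\omega\mapsto\tau\omega \bmod 2\pi$. Its total mass $b_\tau$ tends to one as $\tau\to0$, by dominated convergence. Like $F$, it has no atoms, so $H^\tau$ is ergodic. The part coming from $F_s$ is singular, so the density $S_\tau$ of the absolutely continuous part satisfies
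\[
\tau S_\tau(\theta)\le\sum_{j\in\IZ}S\Big(\frac{\theta+2\pi j}{\tau}\Big).
\]
Since $\log(1+\sum_jt_j)\le\sum_j\log(1+t_j)$ for $t_j\ge0$,
\[
J_\tau:=\int_{-\pi}^\pi\log(1+P\tau S_\tau(\theta))\,\frac{d\theta}{2\pi}\ \le\ \tau I(P).
\]
Apply Proposition \ref{prop.main} to the fading $H^\tau/\sqrt{b_\tau}$ and the inputs $\sqrt{b_\tau}\,x_k$. In terms of the original energy, this gives
\[
C_p(P)\ \ge\ b_\tau\Big(1-\frac{J_\tau}{P\tau b_\tau}\Big)\ \ge\ b_\tau-\frac{I(P)}P .
\]
Letting $\tau\to0$ completes the proof.

\section{CONCLUSION} \label{sec.conclusion}
The formula for capacity per unit energy under a peak constraint follows from two applications of one determinant inequality, together with Fano's inequality and the ergodic theorem. The argument also separates the hypotheses: the Gaussian law of the fading is needed only for the converse, and its ergodicity only for the direct part.

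The block lengths used here grow exponentially with the energy, as the definition permits. The coding theorem for capacity per unit time in \cite{SH05} is a separate result, which is neither used nor reproved. Since Lemma \ref{lem.det} allows any frequency domain, a possible next step is to apply it to channels with multiple antennas or with delay spread.

\begin{thebibliography}{99}

\bibitem{SH05}
V.~Sethuraman and B.~Hajek, ``Capacity per unit energy of fading channels with a peak constraint,'' {\em IEEE Trans. Inf. Theory}, vol.~51, pp.~3102--3120, Sept. 2005. arXiv:cs/0504085.

\bibitem{Verdu90}
S.~Verd\'u, ``On channel capacity per unit cost,'' {\em IEEE Trans. Inf. Theory}, vol.~36, pp.~1019--1030, Sept. 1990.

\bibitem{SWHL09}
V.~Sethuraman, L.~Wang, B.~Hajek, and A.~Lapidoth, ``Low-SNR capacity of noncoherent fading channels,'' {\em IEEE Trans. Inf. Theory}, vol.~55, 2009. arXiv:0712.2872.

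\bibitem{SH06}
V.~Sethuraman and B.~Hajek, ``Low SNR capacity of fading channels with peak and average power constraints,'' 2006. arXiv:cs/0604049.

\bibitem{DBS07}
G.~Durisi, H.~B\"olcskei, and S.~Shamai, ``Capacity of underspread noncoherent WSSUS fading channels under peak signal constraints,'' in {\em Proc. IEEE ISIT}, 2007. arXiv:0705.1682.

\bibitem{DSBS10}
G.~Durisi, U.~G. Schuster, H.~B\"olcskei, and S.~Shamai, ``Noncoherent capacity of underspread fading channels,'' {\em IEEE Trans. Inf. Theory}, vol.~56, 2010. arXiv:0804.1748.

\bibitem{Viterbi67}
A.~J. Viterbi, ``Performance of an $M$-ary orthogonal communication system using stationary stochastic signals,'' {\em IEEE Trans. Inf. Theory}, vol.~13, pp.~414--422, July 1967.

\bibitem{Berezin72}
F.~A. Berezin, ``Convex functions of operators,'' {\em Mat. Sb. (N.S.)}, vol.~88(130), pp.~268--276, 1972.

\bibitem{Lieb73}
E.~H. Lieb, ``The classical limit of quantum spin systems,'' {\em Comm. Math. Phys.}, vol.~31, pp.~327--340, 1973.

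\bibitem{Petz87}
D.~Petz, ``Jensen's inequality for positive contractions on operator algebras,'' {\em Proc. Amer. Math. Soc.}, vol.~99, pp.~273--277, 1987.

\bibitem{Whittle53}
P.~Whittle, ``Estimation and information in stationary time series,'' {\em Ark. Mat.}, vol.~2, pp.~423--434, 1953.

\bibitem{Simon05}
B.~Simon, {\em Orthogonal Polynomials on the Unit Circle, Part 1: Classical Theory}. American Mathematical Society, 2005.

\bibitem{KL10}
T.~Koch and A.~Lapidoth, ``Gaussian fading is the worst fading,'' {\em IEEE Trans. Inf. Theory}, vol.~56, 2010. arXiv:0902.3372.

\bibitem{Maruyama49}
G.~Maruyama, ``The harmonic analysis of stationary stochastic processes,'' {\em Mem. Fac. Sci. Kyushu Univ. Ser. A}, vol.~4, pp.~45--106, 1949.

\end{thebibliography}
\end{document}
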